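\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Wss}{W^{\mathrm{ss}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}

\title{Polarizable Hodge structures in the cohomology of complex tori}
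\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a polarizable Hodge structure occurring in the cohomology of a complex torus $T$ occurs, up to a Tate twist, in the cohomology of an abelian variety. A theorem of Charles asserts moreover that the abelian variety can be built from subquotients of $T$. We show that this stronger assertion is false, and we prove it under additional hypotheses. The same method yields the universality of the Kuga--Satake construction.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the polarizable part of the cohomology of a complex torus $T$. The Hodge structure $W=H^1(T,\Q)$ is polarizable only when $T$ is an abelian variety, but the tensor spaces
$$W^{[a,b]}:=W^{\otimes a}\otimes (W^\vee)^{\otimes b}$$
can have interesting polarizable subquotients even when $T$ is not algebraic.

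A Hodge structure is called \emph{abelian} if one of its Tate twists is a direct factor of the cohomology of an abelian variety. Our main result says that all these subquotients are abelian (see Theorem \ref{theorem:main} and Corollary \ref{corollary:abelian}).

\begin{theorem}\label{theorem:intro}
Let $W$ be a Hodge structure of type $\{(1,0),(0,1)\}$, and let $V$ be a polarizable subquotient of $W^{[a,b]}(c)$, where $a,b\geq0$ and $c\in\Z$. Then $V$ is a direct factor of
$$W'^{[a,b]}\otimes M,$$
where $W'$ is polarizable of type $\{(1,0),(0,1)\}$, $\dim W'=2\dim W$, and $M$ is of CM type. Consequently, there are an abelian variety $A$, integers $m\geq1$ and $c'$, and an injection of Hodge structures
$$V\hookrightarrow H^1(A,\Q)^{\otimes m}(c').$$
\end{theorem}

The main theorem of Charles \cite[Theorems 1.1 and 3.1]{Charles}\footnote{Numbering refers to the arXiv version of \cite{Charles}.} has the same hypotheses. It asserts in addition that $H^1(A,\Q)$ can be taken to be a direct sum of subquotients of $W$. \emph{With this addition the statement is false, so we do not prove it as printed.} Example \ref{example:one} is a simple nonalgebraic torus of dimension $3$ whose $H^3$ contains a Tate twist of the $H^1$ of an elliptic curve. Example \ref{example:two} shows that the addition stays false if arbitrary CM abelian varieties are allowed alongside the subquotients of $T$. The error is in \cite[Proposition 3.4]{Charles}, where a $\Q$-simple representation of a product of groups is written as a tensor product over $\Q$.

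Theorem \ref{theorem:intro} retains the rest of the statement in full generality, including \cite[Corollary 3.2]{Charles}, for which we know of no other proof. Proposition \ref{proposition:subquotient} recovers the assertion about subquotients under conditions on $V$.

\bigskip

The second theorem of \cite{Charles} is a universal property of the Kuga--Satake construction, with applications to hyperk\"ahler manifolds in \cite{Voisin22}. Its proof also passes through \cite[Proposition 3.4]{Charles}. In Theorem \ref{theorem:KS} we prove it for Hodge structures of $K3$ type of dimension at least $3$; it fails in dimension $2$. For the polarized case, see \cite{Satake}, \cite[1.3]{Deligne79} and \cite[Proposition 6]{vGV}.

\bigskip

The proof of Theorem \ref{theorem:intro} rests on one formula. Let $J$ be the complex structure of the semisimplification $\Wss$, and let $X$ be its component along the simple factors of the Hodge Lie algebra that act on $V$. Then $W'$ is the space $\Wss\otimes\Q(i)$ with the complex structure
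$$J'=i\,\mathrm{sgn}(X/i),\qquad\text{where }\mathrm{sgn}(0)=1.$$
A trace computation compares $J'$ with $J$, the unitary trick polarizes $W'$, and $M$ is a space of intertwining operators. We use only textbook facts about Lie algebras. The fractional Hodge structures, liftings along isogenies and Tannakian arguments of \cite{Charles} are not needed, nor is Satake's classification.

Several ingredients come from earlier work. The passage to $\Wss$, the choice of the simple factors acting on $V$, and the use of their Cartan involution follow \cite{Charles}. That $X$ has at most two eigenvalues on an irreducible constituent goes back to \cite{Satake} and \cite[1.3]{Deligne79}. The link between polarizations and Cartan involutions is from \cite[Section 2]{Deligne72}. Extending scalars to a CM field in order to adjust Hodge types is the device of \cite[2.3.10]{Deligne79} and of the half twists of \cite{vG}. A related construction of abelian varieties from polarized Hodge algebras, where a real polarization is also approximated by a rational one, is in \cite{Voisin05}. We have not found the formula for $J'$, or the failure of the statement in \cite{Charles}, in the literature.

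Section 2 sets up notation and recalls standard facts. Theorem \ref{theorem:intro} is proved in Section 3. Section 4 discusses subquotients, and Section 5 the Kuga--Satake construction.

\section{Notation and standard facts}

\subsection{Hodge structures}

\subsubsection{}
All Hodge structures are rational and pure. For a Hodge structure $V$, let $D_V\in\End(V_\R)$ be the operator acting on $V^{p,q}$ by $i(p-q)$, and let $C_V=\exp(\frac\pi2D_V)$. A rational subspace is a sub-Hodge structure exactly when its real span is $D_V$-stable. A rational linear map between Hodge structures of equal weight is a morphism exactly when it commutes with the operators $D$. On tensor products and duals, $D$ acts by the Leibniz rule.

By a \emph{weight one structure} we mean a Hodge structure $W$ of type $\{(1,0),(0,1)\}$. This amounts to a complex structure $J=D_W=C_W$ on $W_\R$.

A \emph{polarization} of $V$ is a rational bilinear form $q$ such that $D_V$ is skew-adjoint for $q$ and $q(u,C_Vv)$ is a scalar product on $V_\R$. Polarizable Hodge structures are semisimple, and polarizability passes to subquotients, duals and tensor products.

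\subsubsection{}
For a polarizable weight one structure $H\neq0$, let $\langle H\rangle$ be the class of Hodge structures that embed in $(H^{\oplus r})^{\otimes m}(c)$ for some $r,m\geq1$ and $c\in\Z$. Since $H^\vee\simeq H(1)$ and $\Q\subset H^{\otimes2}(1)$, this class contains the Tate structures and is stable under subquotients, duals, tensor products, and direct sums of structures of equal weight. Its members are abelian by the K\"unneth formula.

\subsection{The Hodge Lie algebra}

\subsubsection{}
Let $\fg(V)$ be the smallest Lie subalgebra of $\End_\Q(V)$ whose real span contains $D_V$. This is a standard description of the Lie algebra of the Hodge group, but we shall only use the definition. By minimality, $\fg(V)$ leaves every polarization of $V$ invariant, and the sub-Hodge structures of $V^{[a,b]}$ are exactly its $\fg(V)$-stable subspaces. Thus a subquotient $V$ of $W^{[a,b]}(c)$ carries a representation $\rho$ of $\fg(W)$ with $\rho(D_W)=D_V$. Minimality on both sides gives $\rho(\fg(W))=\fg(V)$.

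\subsubsection{}
We use the following facts on finite-dimensional representations in characteristic zero \cite[I, \S6 and IX, \S1]{Bourbaki}.
\begin{enumerate}[(L1)]
\item A Lie algebra with a faithful semisimple representation is the direct sum of its center and of simple ideals.
\item The representations of a semisimple Lie algebra are semisimple. If $\ad x$ is semisimple, then $x$ acts semisimply in each of them.
\item (Unitary trick.) If a real semisimple Lie algebra has a faithful representation by skew-Hermitian matrices, then each of its complex representations leaves a positive definite Hermitian form invariant.
\end{enumerate}

\subsection{Hodge structures of CM type}

A Hodge structure $M$ is \emph{of CM type} if it is polarizable and $\fg(M)$ is commutative. The next lemma is classical, see \cite{Abdulali} or \cite{CS}. We recall the usual proof.

\begin{lemma}\label{lemma:CM}
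Let $M$ be of CM type.
\begin{enumerate}[(i)]
\item If $M$ is simple and $\fg(M)\neq0$, the associative algebra $E$ generated by $\fg(M)$ is a CM field, and $\dim_EM=1$.
\item There is a weight one structure $H\neq 0$ of CM type with $M\in\langle H\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The commutative algebra $E$ has the faithful simple module $M$, so it is a field and $\dim_EM=1$. Adjunction for a polarization $q$ is $-1$ on $\fg(M)$, hence induces a nontrivial involution $*$ of $E$. As $C_M\in E_\R$, this is also adjunction for the scalar product $q(u,C_Mv)$. Therefore $\sigma(e^*)=\overline{\sigma(e)}$ for every embedding $\sigma:E\to\C$, and $E$ is a CM field.

(ii) We may assume that $M$ is simple and is not a Tate structure, so that (i) applies. The $\sigma$-eigenline of $M_\C$ has a type $(p_\sigma,p_{\bar\sigma})$, where $p_\sigma+p_{\bar\sigma}=k$ is the weight. After a twist, all $p_\sigma$ are positive. Treating each pair $\{\sigma,\bar\sigma\}$ separately, choose CM types $\Phi_1,\dots,\Phi_k$ such that each $\sigma$ lies in exactly $p_\sigma$ of them. Let $H_j$ be $E$ with the weight one structure whose $(1,0)$-part is the sum of the eigenlines indexed by $\Phi_j$. It is polarized by $\Tr_{E/\Q}(\xi uv^*)$, for any $\xi=-\xi^*$ with $\operatorname{Im}\sigma(\xi)>0$ for all $\sigma\in\Phi_j$. Comparing types gives $M\simeq H_1\otimes_E\dots\otimes_EH_k$. This is a quotient of $H_1\otimes\dots\otimes H_k$, so $H=\bigoplus H_j$ works.
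\end{proof}

\section{Polarizable Hodge structures arising from tori are abelian}

\subsection{The statement}

\begin{theorem}\label{theorem:main}
Let $W$ be a weight one structure and $V$ a polarizable subquotient of $W^{[a,b]}(c)$. There exist a polarizable weight one structure $W'$ of dimension $2\dim W$ and a Hodge structure $M$ of CM type such that $V$ is a direct factor of $W'^{[a,b]}\otimes M$.
\end{theorem}

Together with Lemma \ref{lemma:CM}(ii), this gives the last assertion of Theorem \ref{theorem:intro}:

\begin{corollary}\label{corollary:abelian}
There is a weight one structure $H$ of CM type such that $V\in\langle W'\oplus H\rangle$. In particular, $V$ is abelian.
\end{corollary}

\subsection{Splitting the complex structure}\label{subsection:splitting}

In this subsection, the subquotient $V$ is only assumed to be semisimple.

\subsubsection{}
Choose a Jordan--H\"older filtration of $W$, with associated graded $\Wss$. It induces a filtration of $W^{[a,b]}(c)$ with associated graded $(\Wss)^{[a,b]}(c)$, and hence a filtration of $V$ for which $\operatorname{gr}V$ is a subquotient of $(\Wss)^{[a,b]}(c)$. Since $V$ is semisimple, $\operatorname{gr}V\simeq V$. We therefore replace $W$ by $\Wss$.

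Now (L1) applies to $\fg=\fg(W)$. Write $\fg=\fs\oplus\fk$, where $\fs$ is the sum of the simple ideals acting nontrivially on $V$, and $\fk$ is the sum of the center and of the other simple ideals. The representation $\rho$ of $\fg$ on $V$ is faithful on $\fs$, and $\rho(\fk)$ is commutative. Decompose the complex structure of $W$ as
$$J=X+Y,\qquad X\in\fs_\R,\quad Y\in\fk_\R,$$
and set $U_t=\ker(Y-it)\subset W_\C$.

\begin{lemma}\label{lemma:trace}
We have $W_\C=\bigoplus_{-1\leq t\leq1}U_t$, and each $U_t$ is stable under $\fs$ and $J$. On $U_{\pm1}$ we have $J=\pm i$ and $X=0$. If $|t|<1$ and $U_t\neq0$, both eigenvalues $i$ and $-i$ of $J$ occur on $U_t$, and $X/i$ acts on the corresponding eigenspaces by $1-t>0$ and $-1-t<0$.
\end{lemma}

\begin{proof}
On $\fs_\R$ the operator $\ad X=\ad J$ is semisimple, so $X$ is semisimple by (L2). It commutes with $J$, so $Y=J-X$ is semisimple too. An eigenspace $U$ of $Y$ is stable under $\fs$, hence under $J$. As $\fs=[\fs,\fs]$, the trace of $X$ on $U$ is zero. The eigenvalue of $Y$ on $U$ is thus the average of the eigenvalues $\pm i$ of $J$ on $U$, counted with multiplicity. All the assertions follow.
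\end{proof}

\subsubsection{}
Let $\varepsilon$ be the involution of $W_\C$ that equals $1$ on the eigenspaces of $X/i$ with eigenvalue $\geq0$, and $-1$ on the others. It is a real polynomial in $X/i$. Regard $W'=W\otimes\Q(i)$ as a $\Q$-vector space, so that $W'_\R=W_\C$, and make it a weight one structure by means of
$$J'=i\varepsilon.$$
By Lemma \ref{lemma:trace}, $J'=J$ on $U_t$ for $t\neq-1$, while $J'=i=-J$ on $U_{-1}$. Put $\theta(x)=JxJ^{-1}$ and $Y'=J'-X$. Then $Y'$ is a scalar on each $U_t$. Since $\fs$ preserves each $U_t$, we get
\begin{equation}\label{equation:commute}
\varepsilon x=\theta(x)\varepsilon\quad\text{and}\quad Y'x=xY'\qquad\text{for all }x\in\fs_\R.
\end{equation}

\subsection{The polarization}

\begin{proposition}\label{proposition:polarization}
If $V$ is polarizable, so is $W'$.
\end{proposition}

\begin{proof}
Hermitian forms will be linear in the second variable. We have $\theta=\exp(\frac\pi2\ad J)$, so $\theta$ is an involution of $\fs_\R$ and $\rho(\theta x)=C_V\rho(x)C_V^{-1}$. Let $\fs^\pm$ be its eigenspaces.

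A polarization $q$ of $V$ is $\fs$-invariant. Hence the adjoint of $\rho(x)$ for the scalar product $q(u,C_Vv)$ is $-\rho(\theta x)$. The real form $\fu=\fs^+\oplus i\fs^-$ of $\fs_\C$ therefore acts faithfully on $V_\C$ by skew-Hermitian operators. By (L3), $W_\C$ has a positive definite $\fu$-invariant Hermitian form $(\ ,\ )$. For this form, the adjoint of $x\in\fs_\R$ is $-\theta x$.

Since $\theta X=X$, the operators $X/i$ and $\varepsilon$ are self-adjoint. So $\phi_0(u,v)=(u,\varepsilon v)$ is a Hermitian form. It is $\fs$-invariant by \eqref{equation:commute}:
$$\phi_0(xu,v)=-(u,\theta(x)\varepsilon v)=-(u,\varepsilon xv)=-\phi_0(u,xv).$$

Let $\phi$ be any $\fs$-invariant Hermitian form on $W_\C$. Then $X/i$, and hence $\varepsilon$, is self-adjoint for $\phi$, so $\phi(u,\varepsilon v)$ is again Hermitian. This last form is positive definite for $\phi=\phi_0$, hence for all invariant $\phi$ close to $\phi_0$. Invariance under $\fs$ is a system of rational linear equations in the real and imaginary parts of the coefficients of $\phi$. We can therefore choose such a $\phi$ with values in $\Q(i)$ on $W'$.

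The form $\psi=\operatorname{Im}\phi$ is rational on $W'$, the operator $J'=i\varepsilon$ is skew-adjoint for it, and $\psi(u,J'v)=\operatorname{Re}\phi(u,\varepsilon v)$ is a scalar product. Thus $\psi$ is a polarization.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}

Let $P=W'^{[a,b]}$, with tensor products and duals taken over $\Q$, and let $\rho'$ be the action of the Lie algebra $\End_\Q(W')$ on $P$. Set
$$M=\Hom_\fs(P,V).$$
As an $\fs$-module, $W'$ is $W\oplus W$. So the $\fs$-module $V$ is a subquotient of $P$, and even a quotient by (L2). The evaluation map $P\otimes M\to V$ is therefore surjective.

Let $\fc$ be the center of the associative subalgebra of $\End_\Q(W')$ generated by $\fs$ and $i$. The operator $Y'$ is a complex polynomial in $X$ and commutes with $\fs$, so $Y'\in\fc_\R$. The commutative Lie algebra $\rho(\fk)\oplus\fc$ acts on $M$ by
$$(z,y)\cdot f=z\circ f-f\circ\rho'(y).$$
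Every $f\in M_\R$ commutes with $X$, so
$$D_{\Hom(P,V)}f=\rho(J)\circ f-f\circ\rho'(J')=(\rho(Y),Y')\cdot f.$$
This shows that $M$ is a sub-Hodge structure of $\Hom(P,V)$ and that $\fg(M)$ is commutative.

By Proposition \ref{proposition:polarization}, $P$ and $\Hom(P,V)$ are polarizable. Hence $M$ is of CM type. Evaluation is a surjective morphism of polarizable Hodge structures, so it splits. \qed

\section{Subquotients of the torus}

\subsection{Two counterexamples}

In both examples $W$ is simple and not polarizable. The corresponding torus thus has no nonzero abelian variety as a subquotient, and \cite[Theorem 1.1]{Charles} would force every nonzero polarizable subquotient of $W^{[a,b]}$ to be a Tate structure.

\begin{example}\label{example:one}
Let $K=\Q(\sqrt[3]2,i)$. In each of its three pairs of conjugate complex embeddings, exactly one member sends $i$ to $i$. Choose a set $\Phi$ of representatives of these pairs in which exactly two members do so. Let $W=K$, with complex structure given by multiplication by the element $J\in K_\R$ such that $\sigma(J)=i$ for all $\sigma\in\Phi$.

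The Lie algebra $\fg(W)\subset K$ generates a subfield $E$. Its degree is even, because $E_\R$ contains the square root $J$ of $-1$. The only quadratic subfield of $K$ is $\Q(i)$, and $J\neq\pm i$ by the choice of $\Phi$. So $E=K$, and $W$ is simple. The field $K$ is not CM, since its subfield $\Q(\sqrt[3]2)$ is neither totally real nor CM. By Lemma \ref{lemma:CM}(i), $W$ is not polarizable.

Now let $V=\bigwedge^3_{\Q(i)}W$. It is a direct factor of the third tensor power of $W$ over $\Q(i)$, hence of $W^{\otimes3}$. The projection factors through $\bigwedge^3_\Q W$, so $V$ is also a direct factor of the $H^3$ of the torus. It has dimension $2$ and, by the choice of $\Phi$, type $\{(2,1),(1,2)\}$. Thus
$$V\simeq H^1(\C/\Z[i],\Q)(-1),$$
which is polarizable and is not a Tate structure.
\end{example}

\begin{example}\label{example:two}
Let $F=\Q(\sqrt2)$, and let $B$ be the quaternion algebra $(-1,\sqrt2)_F$. Then $B_\R=M_2(\R)\times\mathbb H$, and $B$ is a division algebra. Let $B^0$ be the kernel of the reduced trace, and let $B^0_\ell,B^0_r\subset\End_\Q(B)$ be the Lie algebras of left and right multiplications by $B^0$. Choose square roots $j\in M_2(\R)$ and $u\in\mathbb H$ of $-1$, and give $W=B$ the complex structure
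$$J(x,y)=(jx,yu).$$

We have $J\in(B^0_\ell\oplus B^0_r)_\R$. A nonzero rational linear form on $B^0_\ell\oplus B^0_r$ takes at $J$ the value $\trd(\alpha_1j)+\trd(\beta_2u)$. Here $\alpha,\beta\in B^0$ are not both zero, and $\alpha_1$, $\beta_2$ are their images under the embeddings of $B$ in $M_2(\R)$ and $\mathbb H$. When $j$ runs through a sheet of a hyperboloid and $u$ through a sphere, this is a nonconstant analytic function. Choosing $(j,u)$ outside countably many zero sets, we obtain
$$\fg(W)=B^0_\ell\oplus B^0_r.$$

Since $B^0$ generates the division algebra $B$, the Hodge structure $W$ is simple. Right multiplication by a nonzero nilpotent element of $M_2(\R)$ lies in $\fg(W)_\R$ and commutes with $J$. A polarization of $W$ would make this nilpotent operator skew-adjoint for a scalar product, which is impossible.

On the other hand, $V=B^0_\ell$ is a sub-Hodge structure of $\End(W)=W^{[1,1]}$, polarized by $-\Tr_{F/\Q}\trd(xy)$. Indeed, $C_V$ is the identity on the pure quaternions, and on $\mathfrak{sl}_2(\R)$ it is $x\mapsto jxj^{-1}$, which is minus the transpose in a suitable basis. Finally, $\fg(V)\simeq B^0$ is not commutative, so $V$ does not lie in $\langle H\rangle$ for any $H$ of CM type.
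\end{example}

In Example \ref{example:two}, two distinct simple factors of the Hodge group act nontrivially on the simple Hodge structure $W$. This contradicts \cite[Proposition 3.4(i)]{Charles}.

\subsection{When subquotients suffice}

We return to the notation of \ref{subsection:splitting}, in which $W$ has been replaced by $\Wss$. By (L2), $W=W_0\oplus W_1$, where $W_0$ is the space of vectors killed by $\fs$ and $W_1=\fs W$. Both summands are $\fg$-stable, so they are sub-Hodge structures.

\begin{lemma}\label{lemma:noncompact}
Assume that $X$ generates $\fs_\R$ as an ideal. Then $J'=J$ on $W_{1,\C}$. If moreover an inner automorphism of $\fs_\C$ takes $X$ to $-X$, then $J=X$ on $W_{1,\C}$.
\end{lemma}

\begin{proof}
The annihilator of $U_{\pm1}$ in $\fs_\R$ is an ideal containing $X$, so it is all of $\fs_\R$. Hence $W_{1,\C}\subset\bigoplus_{|t|<1}U_t$, where $J'=J$. Under the second assumption, the spectrum of $X$ on any $\fs_\C$-module is symmetric about $0$. For $|t|<1$ and $U_t\neq0$, Lemma \ref{lemma:trace} then gives $1-t=1+t$. So $Y=0$ on $W_{1,\C}$.
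\end{proof}

\begin{proposition}\label{proposition:subquotient}
In the situation of Theorem \ref{theorem:main}, assume that $[\fg(V),\fg(V)]_\R$ has no compact simple factor.
\begin{enumerate}[(i)]
\item The direct factor $W_1$ of $\Wss$ is polarizable, and $V\in\langle W_1\oplus H\rangle$ for some weight one structure $H$ of CM type.
\item Assume also that $\fg(V)$ is semisimple and nonzero, and that an inner automorphism of $\fg(V)_\C$ takes $D_V$ to $-D_V$. Then $V\in\langle W_1\rangle$, so the conclusion of \cite[Theorem 1.1]{Charles} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $\fs\simeq[\fg(V),\fg(V)]$. A simple factor of $\fs_\R$ in which $X$ has zero component is fixed by $\theta$, so it lies in $\fu$ and is compact. There is no such factor, so Lemma \ref{lemma:noncompact} applies and $J'=J$ on $W_{1,\C}$. On $W_{0,\C}$ we have $X=0$ and $J'=i$. Therefore $W'$ is the direct sum of $W_1^{\oplus2}$ and of copies of $H^1(\C/\Z[i],\Q)$. Now apply Proposition \ref{proposition:polarization} and Corollary \ref{corollary:abelian}.

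(ii) Here $W_1\neq0$ and $\rho(\fk)=0$, so $D_V=\rho(X)$. By Lemma \ref{lemma:noncompact}, $D_{W_1}$ is also given by $X$. A simple summand of $V$ is a simple $\fs$-module, and the $\fs$-module $W^{[a,b]}$ is a direct sum of modules $W_1^{[a',b']}$. So the summand embeds $\fs$-linearly in one of these, and the embedding commutes with the operators $D$. The eigenvalues of $D/i$ have the parity of the weight, so the embedding becomes a morphism of Hodge structures after a Tate twist.
\end{proof}

\section{The universal property of the Kuga--Satake construction}

\subsection{The construction}

Let $V$ be a Hodge structure of $K3$ type: it has type $\{(1,-1),(0,0),(-1,1)\}$ and $\dim V^{1,-1}=1$. Let $n=\dim V$. Let $q$ be a nondegenerate quadratic form on $V$, of discriminant $\delta$, for which $D_V$ is skew-adjoint and which is positive on the real plane underlying $V^{1,-1}\oplus V^{-1,1}$.

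Under the usual embedding of $\fso(V)$ in the even Clifford algebra $\Cl^+(V)$, the element $D_V$ becomes $e_1e_2$, for a suitably oriented orthonormal basis of that plane. Left multiplication by $e_1e_2$ is a complex structure. It defines the \emph{Kuga--Satake Hodge structure} $H_{KS}$ on $\Cl^+(V)$.

As a module over $\fso(V_\C)$, the space $H_{KS,\C}$ contains the spin representation, of dimension $2^{(n-1)/2}$, if $n$ is odd. It contains both half-spin representations, of dimension $2^{n/2-1}$, if $n$ is even. See \cite[Sections 3 and 4]{Deligne72}.

\subsection{The universal property}

The following is \cite[Theorem 4.8]{Charles}, with the hypothesis $n\geq3$ added.

\begin{theorem}\label{theorem:KS}
Assume that $n\geq3$ and that the Mumford--Tate group of $V$ is $SO(V)$. Let $T$ be a complex torus such that $V$ is a subquotient of $H^1(T,\Q)^{[a,b]}(c)$. Then some simple factor of $H_{KS}$ is a subquotient of $H^1(T,\Q)$.

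Moreover, $\dim T\geq2^{(n-3)/2}$ for odd $n$, and $\dim T\geq2^{n/2-2}$ for even $n$. The latter bound improves to $2^{n/2-1}$ when $(-1)^{n/2}\delta$ is not a square.
\end{theorem}

\begin{proof}
Choose a Cartan subalgebra of $\fso(V_\C)$ with standard basis $h_1,\dots,h_m$ such that $D_V=2ih_1$. As $n\geq3$, the Weyl orbit of $h_1$ consists of all the $\pm h_j$. So $D_V$ is conjugate to $-D_V$ and generates $\fso(V_\C)$ as an ideal. Now $\fg(V)$ is a sub-Hodge structure of $\fso(V)$. It is therefore stable under the Mumford--Tate group, hence an ideal, hence equal to $\fso(V)$. In particular $V$ is simple.

Apply \ref{subsection:splitting} with $W=H^1(T,\Q)^{\mathrm{ss}}$. Then $\rho$ identifies $\fs$ with $\fso(V)$ and $X$ with $D_V$. By Lemma \ref{lemma:noncompact}, $J=X$ on the nonzero space $W_{1,\C}$. So $h_1$, and by conjugation every $h_j$, has eigenvalues $\pm\frac12$ there. All highest weights of $W_{1,\C}$ are thus of the form $(\frac12,\dots,\frac12,\pm\frac12)$, and $W_{1,\C}$ is a sum of spin or half-spin representations.

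It follows that $\Hom_\fs(W_1,H_{KS})\neq0$, as this can be checked over $\C$. These maps commute with $X$, so they are morphisms of Hodge structures. A nonzero one embeds a simple summand of $W_1$ in $H_{KS}$, and the image is a direct factor by (L2).

The bounds follow from $2\dim T\geq\dim W_1$. If $n$ is even and $(-1)^{n/2}\delta$ is not a square, the center of $\Cl^+(V)$ is a quadratic field. Galois conjugation then exchanges the two half-spin representations, so both occur in $W_{1,\C}$.
\end{proof}

\begin{example}
The hypothesis $n\geq3$ is needed. With $V$ and $W$ as in Example \ref{example:one}, the direct factor $(V\otimes_{\Q(i)}V)(3)$ of $W^{\otimes6}(3)$ is polarizable of $K3$ type and of dimension $2$, with Mumford--Tate group $SO(2)$. Its Kuga--Satake variety is an elliptic curve, whereas $W$ is simple of dimension $6$.
\end{example}

\end{document}
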